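\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title{Leray's Flux Problem in Three Dimensions\\ and Concentration in Kato's Layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study steady, incompressible Navier-Stokes flows in a smooth bounded domain of $\mathbb{R}^3$, with Dirichlet data carrying arbitrary fluxes through the boundary components and with no symmetry. Existence is open because no bound is known for $J = \|\nabla u\|_{L^2}$. We do not settle this problem in full. We prove that the bound can fail in only one way: every solution with $J$ large places a fixed fraction of its Dirichlet integral within distance $1/J$ of the wall, and has wall vorticity of size at least a constant times $J^2$. We also prove that all solutions obey $\int_{\p\Omega} |\omega|^{3/2} \lesssim 1+ J^2$, and that improving the right-hand side to $o(J^2)$ would give existence. The main tool is a solenoidal multiplier, built from an adjoint passive scalar, against which the convective term cancels exactly.
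\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the boundary value problem
\begin{align} \label{NS.1}
-\Delta u + u \cdot \nabla u + \nabla p &= f \quad \text{in } \Omega, \\ \label{NS.2}
\dv u &= 0 \quad \text{in } \Omega, \\ \label{NS.3}
u &= a \quad \text{on } \Gamma = \p\Omega.
\end{align}
Here $\Omega \subset \mathbb{R}^3$ is a bounded, connected, $C^\infty$ domain with outward normal $n$ and boundary components $\Gamma_1, \dots, \Gamma_m$. The data $a$ and $f$ are $C^\infty$ on $\Gamma$ and $\overline{\Omega}$. Their size is arbitrary, so nothing is lost by taking the viscosity to be one. Incompressibility requires
\begin{equation} \label{flux}
\sum_{i=1}^m \mathcal{F}_i = 0, \qquad \mathcal{F}_i := \int_{\Gamma_i} a \cdot n.
\end{equation}

Leray \cite{Leray} solved (\ref{NS.1}) - (\ref{NS.3}) in 1933 when each $\mathcal{F}_i$ vanishes. Whether (\ref{flux}) alone suffices is known as Leray's flux problem.

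\textit{We show, assuming only (\ref{flux}), that the sole possible obstruction to existence is concentration of the Dirichlet integral on the wall, at the viscous length scale.}

\subsection*{The Leray Family}

For $0 \le \lambda \le 1$, we scale down the data:
\begin{equation} \label{NS.lambda}
-\Delta u + u \cdot \nabla u + \nabla p = \lambda f, \qquad \dv u = 0, \qquad u|_\Gamma = \lambda a, \qquad \int_\Omega p = 0.
\end{equation}

\begin{definition}
$\mathcal{S}$ is the set of all $u \in H^1(\Omega)$ which solve (\ref{NS.lambda}) for some $\lambda \in [0,1]$. For $u \in \mathcal{S}$ we write
\begin{equation}
J := \|\nabla u\|_{L^2(\Omega)}, \qquad \omega := \curl u, \qquad \Phi := p + \tfrac{1}{2}|u|^2.
\end{equation}
\end{definition}

Elements of $\mathcal{S}$ and their pressures are smooth up to the boundary \cite[Section IX.5]{Galdi}. If $J$ is bounded on $\mathcal{S}$, degree theory produces a solution of (\ref{NS.1}) - (\ref{NS.3}). The issue is therefore to understand solutions with $J$ large.

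\subsection*{Main Result:}

Let $d(x)$ be the distance from $x$ to $\Gamma$.

\begin{theorem}[Concentration] \label{thm.main}
Assume (\ref{flux}). There are $J_0 \ge 1$ and $c > 0$, depending only on $\Omega, a, f$, such that every $u \in \mathcal{S}$ with $J \ge J_0$ satisfies:
\begin{align} \label{main.wall}
\int_{\Gamma \cap \{|\omega| \ge cJ^2\}} |\omega|^{\frac32} &\ge cJ^2, \\ \label{main.layer}
\int_{\Omega \cap \{d < \kappa/J\}} |\nabla u|^2 &\ge c\kappa J^2 \quad \text{for all } 0 < \kappa \le 1, \\ \label{main.bulk}
\int_{\Omega \cap \{|\nabla u| \ge cJ^2\}} |\nabla u|^2 &\ge cJ^2.
\end{align}
\end{theorem}

The lower bound (\ref{main.wall}) is matched by an upper bound:

\begin{theorem}[Wall Vorticity] \label{thm.upper}
There is $C = C(\Omega,a,f)$ such that every $u \in \mathcal{S}$ satisfies
\begin{equation} \label{upper}
\int_\Gamma |\omega|^{\frac32} \le C(1 + J^2).
\end{equation}
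\end{theorem}

\begin{corollary}[Existence Criteria] \label{cor.main}
There is no sequence in $\mathcal{S}$ along which $J \to \infty$ and one of the following holds:
\begin{itemize}
\item[(i)] $\|\omega\|_{L^q(\Gamma)} = o(J^{2 - 1/q})$ for some fixed $q \in [\frac32, \infty]$;
\item[(ii)] $\|\nabla u\|_{L^q(\Omega)} = o(J^{2 - 2/q})$ for some fixed $q \in (2, \infty]$;
\item[(iii)] $\int_{\{d < \kappa/J\}} |\nabla u|^2 = o(J^2)$ for some fixed $\kappa > 0$;
\item[(iv)] $u/J$ converges strongly in $H^1(\Omega)$.
\end{itemize}
Consequently, an \textit{a-priori} estimate on $\mathcal{S}$ of any of the forms (i) - (iii) implies that (\ref{NS.1}) - (\ref{NS.3}) has a smooth solution, whatever the fluxes.
\end{corollary}

\begin{remark}[What Is Not Proved]
Theorems \ref{thm.main} and \ref{thm.upper} are unconditional, but the existence statement is conditional. We do not exclude solutions which saturate (\ref{upper}), so the three-dimensional flux problem remains open. The remaining gap is that between the $O(J^2)$ of (\ref{upper}) and the $o(J^2)$ of criterion (i) with $q = \frac32$.
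\end{remark}

\subsection*{Existing Literature:}

When all $\mathcal{F}_i$ vanish, $J$ can be bounded using Hopf's extension of the boundary data \cite{Hopf}. Small fluxes are treated in \cite{Finn}, \cite{Fujita} and \cite{KY}, and data close to the gradient of a harmonic function in \cite{FM}. Takeshita \cite{Takeshita} showed that Hopf's inequality fails for nonzero flux in annular domains. The general problem appears in Yudovich's list \cite{Yudovich}; see \cite[Chapter IX]{Galdi} for its history.

Leray also argued by contradiction. If $J \to \infty$, then a subsequence of $u/J$ converges weakly to an Euler flow in $H^1_0$. Its pressure is constant on each $\Gamma_i$ (Kapitanskii and Pileckas \cite{KP}, Amick \cite{Amick}), and one needs these constants to agree. The Euler equations alone do not force this, as an example in \cite{Amick} shows. Korobkov, Pileckas and Russo \cite{KPR} overcame the difficulty in plane domains, and for axially symmetric problems, by studying level curves of the head pressure $\Phi$ of the viscous solutions. Zhang \cite{Zhang} has recently extended their theorem to Lipschitz domains and rough data in the same two geometries.

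These arguments use uniform convergence of $\Phi/J^2$ on curves surrounding the boundary components. The available bounds do not give uniform convergence on surfaces, and we know of no counterpart of those results for general three-dimensional flows. Criterion (iv) shows that no Euler flow of Amick's type, in any smooth domain, can be a strong limit of Leray's sequence.

The field $u/J$ solves the Navier-Stokes equations with viscosity $\nu = 1/J$. Thus the layer in (\ref{main.layer}) has thickness $\kappa\nu$, as in Kato's criterion for the unsteady inviscid limit \cite{Kato}. For comparison, a Prandtl layer beneath a flow of speed $J$ has thickness $J^{-1/2}$ and vorticity $J^{3/2}$, well short of what Theorem \ref{thm.main} demands. The exponent $\frac32$, and the idea of decomposing the wall according to the local viscous scale, come from Vasseur and Yang \cite{VY}. They proved a weak-type estimate for a locally averaged wall vorticity of unsteady flows. Theorem \ref{thm.upper} is a steady, strong-type analogue.

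The proof has three parts, which we now describe.

\subsection*{The Multiplier (Chapter I):}

Let $\theta$ solve $\Delta \theta + u \cdot \nabla \theta = 0$. This is the adjoint of the equation satisfied by the head pressure; duality of this kind was used by Frehse and R\r{u}\v{z}i\v{c}ka \cite{FR} in high-dimensional regularity theory. The field
\begin{equation} \label{defn.j}
j := \theta u + \nabla \theta
\end{equation}
is solenoidal. When (\ref{NS.lambda}) is tested against $j$, the convective term cancels a viscous cross term, and the interior contribution $\int \theta |\omega|^2$ has a sign.

The usual multiplier $u$ carries the prescribed fluxes. By imposing a Robin condition on $\theta$, we instead make $j$ leave $\Omega$ through one component of our choice and enter through all the others. A logarithmic estimate bounds these fluxes from below, uniformly in $u$.

\subsection*{Vorticity on the Wall (Chapter II):}

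Since $j$ slips along $\Gamma$, the price is the boundary term $\int_\Gamma |\omega||\nabla \theta|$. At each point of $\Gamma$ we bound $\omega$ by the inverse square of the radius at which the local Reynolds number equals one. The scaled energy at least doubles whenever the radius doubles. For this reason the scales can be summed without a logarithmic loss.

\subsection*{Concentration and Existence (Chapter III):}

A large Dirichlet integral must be paid for by a pressure drop of order $J^2$ between two components. We let $j$ exit through the component of highest pressure. The pressure drop then enters the identity with a good sign, so it is controlled by the wall term. Theorem \ref{thm.main} follows by estimating that term with the results of Chapters I and II.

\subsection*{Notation and Important Parameters}

Constants $C, c > 0$, and those implicit in $\lesssim$, depend only on $\Omega, a, f$. In particular they are independent of $\lambda$ and of $u \in \mathcal{S}$. Integrals over subsets of $\Gamma$ are with respect to surface measure, and norms with no domain indicated are over $\Omega$. We fix a smooth solenoidal field $A$ on $\overline{\Omega}$ with $A|_\Gamma = a$, which exists by (\ref{flux}), and set
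\begin{equation}
\beta := 1 + \|a\|_{L^\infty(\Gamma)}.
\end{equation}
The field $u - \lambda A$ is solenoidal and lies in $H^1_0$, so its gradient and curl have equal $L^2$ norms. Together with the Poincar\'e inequality, this gives
\begin{equation} \label{basic}
\|u\|_{H^1} \lesssim 1 + J, \qquad J \le \|\omega\|_{L^2} + C.
\end{equation}

\part*{\centerline{Chapter I: Construction of the Multiplier}}
\addcontentsline{toc}{part}{Chapter I: Construction of the Multiplier}

\section{Overview of Results}

Fix $u \in \mathcal{S}$ and $k \in \{1, \dots, m\}$. Let $g = 1$ on $\Gamma_k$ and $g = 0$ on the other components. We study
\begin{equation} \label{adjoint}
\Delta \theta + u \cdot \nabla \theta = 0 \ \text{ in } \Omega, \qquad \p_n \theta = \beta(g - \theta) \ \text{ on } \Gamma.
\end{equation}

\begin{theorem} \label{thm.mult}
Problem (\ref{adjoint}) has a unique smooth solution, and $0 < \theta \le 1$ on $\overline{\Omega}$. The field $j$ of (\ref{defn.j}) is solenoidal, and:
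\begin{align} \label{j.bounds}
&\|j\|_{L^2} \lesssim 1 + J, \qquad |j \cdot n| \le 2\beta \ \text{ on } \Gamma, \\ \label{j.flux}
&\int_{\Gamma_i} j \cdot n \le -c \quad \text{for every } i \neq k, \\ \label{theta.trace}
&\int_\Gamma |\nabla \theta|^2 \lesssim 1 + J, \qquad \int_\Gamma |\nabla \theta|^3 \lesssim (1+J)^2.
\end{align}
\end{theorem}

We proceed as follows:
\begin{itemize}
\item[(Step 1)] Bounds on $\theta$ and $\log\theta$ which do not depend on $J$ (Lemmas \ref{lem.H1} and \ref{lem.log}).
\item[(Step 2)] A second order bound which is linear in $J$ (Lemma \ref{lem.H2}).
\item[(Step 3)] The identity obtained by testing against $j$ (Proposition \ref{prop.identity}).
\end{itemize}

\section{The Adjoint Scalar}

\subsection{Uniform Estimates}

\begin{lemma} \label{lem.H1}
Problem (\ref{adjoint}) has a unique smooth solution. It satisfies $0 < \theta \le 1$ on $\overline\Omega$ and $\|\theta\|_{H^1} \lesssim 1$.
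\end{lemma}
\begin{proof}
The coefficients and data are smooth and $\beta > 0$, so existence, uniqueness and smoothness follow from Schauder theory \cite[Theorem 6.31]{GT}. The extrema of $\theta$ are attained on $\Gamma$. At a boundary minimum $\p_n \theta \le 0$, hence $\theta \ge g \ge 0$. At a boundary maximum $\p_n \theta \ge 0$, hence $\theta \le g \le 1$.

Since $g \not\equiv 0$, we have $\theta \not\equiv 0$, so $\theta > 0$ in $\Omega$ by the strong maximum principle. At a zero on $\Gamma$, Hopf's lemma would give $\p_n \theta < 0$, whereas (\ref{adjoint}) gives $\p_n \theta = \beta g \ge 0$. Thus $\theta > 0$ on $\overline{\Omega}$.

Multiplying (\ref{adjoint}) by $\theta$ and using $\dv u = 0$,
\begin{equation}
\int_\Omega |\nabla \theta|^2 = \int_\Gamma \beta \theta (g - \theta) + \frac{\lambda}{2} \int_\Gamma \theta^2 \, a \cdot n \lesssim 1. \qedhere
\end{equation}
\end{proof}

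\begin{lemma}[Logarithmic Estimate] \label{lem.log}
For every $i$, one has $\int_{\Gamma_i} \theta \ge c$.
\end{lemma}
\begin{proof}
The function $\ell = \log \theta$ solves $\Delta \ell + |\nabla \ell|^2 + u \cdot \nabla \ell = 0$, with $\p_n \ell = \beta(g/\theta - 1)$. Integrating over $\Omega$:
\begin{equation}
\int_\Omega |\nabla \ell|^2 + \beta \int_{\Gamma_k} \frac{1}{\theta} = \beta |\Gamma| - \lambda \int_\Gamma \ell \, a \cdot n.
\end{equation}
The last integral equals $\int_\Omega A \cdot \nabla \ell$, so its modulus is at most $C\|\nabla \ell\|_{L^2}$. By Young's inequality,
\begin{equation}
\|\nabla \ell\|_{L^2}^2 + \int_{\Gamma_k} \frac{1}{\theta} \lesssim 1.
\end{equation}
As $0 \le -\ell \le 1/\theta$, this also bounds $\|\ell\|_{L^1(\Gamma_k)}$. Since $\Omega$ is connected, the trace and Poincar\'e inequalities give
\begin{equation}
\|\ell\|_{L^1(\Gamma)} \lesssim \|\ell\|_{H^1} \lesssim \|\nabla \ell\|_{L^2} + \|\ell\|_{L^1(\Gamma_k)} \lesssim 1.
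\end{equation}
By Jensen's inequality, the mean of $\theta$ over $\Gamma_i$ is at least the exponential of the mean of $\ell$, and the latter mean is bounded below.
\end{proof}

\subsection{Second Order Estimate}

The next lemma combines the maximum principle with Gagliardo-Nirenberg interpolation. This device is familiar from the Kazhikhov-Smagulov model \cite{KS}.

\begin{lemma} \label{lem.H2}
$\|\theta\|_{H^2} + \|\nabla \theta\|_{L^4}^2 \lesssim 1 + J$, and (\ref{theta.trace}) holds.
\end{lemma}
\begin{proof}
Set $X = \|\theta\|_{H^2}$. By Gagliardo-Nirenberg,
\begin{equation} \label{GN}
\|\nabla \theta\|_{L^4}^2 \lesssim \|\theta\|_{L^\infty} X \le X.
\end{equation}
We apply the trace inequality $\|\phi\|_{L^1(\Gamma)} \lesssim \|\phi\|_{W^{1,1}}$ to $|\nabla \theta|^2$ and to $|\nabla \theta|^3$. With Lemma \ref{lem.H1} and (\ref{GN}), this gives
\begin{equation} \label{traces}
\int_\Gamma |\nabla \theta|^2 \lesssim \|\nabla \theta\|_{L^2} X \lesssim X, \qquad \int_\Gamma |\nabla \theta|^3 \lesssim \|\nabla \theta\|_{L^4}^2 X \lesssim X^2.
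\end{equation}

Next, multiply (\ref{adjoint}) by $\Delta \theta$ and integrate by parts:
\begin{align} \nonumber
\int_\Omega |\Delta \theta|^2 &= \sum_{l,l'} \int_\Omega \p_l \theta \, \p_l u_{l'} \, \p_{l'} \theta + \lambda \int_\Gamma \Big( \frac{1}{2} |\nabla \theta|^2 \, a \cdot n - \p_n \theta \, a \cdot \nabla \theta \Big) \\
&\lesssim J \|\nabla \theta\|_{L^4}^2 + \int_\Gamma |\nabla \theta|^2 \lesssim (1+J) X.
\end{align}
The $H^2$ estimate for the Laplacian with the Robin condition in (\ref{adjoint}) reads $X \lesssim 1 + \|\Delta \theta\|_{L^2}$. Hence $X^2 \lesssim 1 + (1+J)X$, and so $X \lesssim 1 + J$. The remaining claims follow from (\ref{GN}) and (\ref{traces}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.mult}]
We have $\dv j = u \cdot \nabla \theta + \Delta \theta = 0$. The $L^2$ bound on $j$ follows from (\ref{basic}) and Lemma \ref{lem.H1}. On the boundary,
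\begin{equation}
j \cdot n = \lambda \theta \, a \cdot n + \beta(g - \theta),
\end{equation}
which is at most $2\beta$ in modulus. On $\Gamma_i$ with $i \neq k$, this equals $\theta(\lambda a \cdot n - \beta) \le -\theta$, so Lemma \ref{lem.log} gives (\ref{j.flux}). Estimate (\ref{theta.trace}) is contained in Lemma \ref{lem.H2}.
\end{proof}

\section{The Weighted Energy Identity}

\begin{proposition} \label{prop.identity}
Let $u \in \mathcal{S}$, let $\theta \in C^\infty(\overline{\Omega})$ be any solution of $\Delta \theta + u \cdot \nabla \theta = 0$, and let $j = \theta u + \nabla \theta$. Then
\begin{equation} \label{identity}
\int_\Omega \theta |\omega|^2 + \int_\Gamma \Phi \, j \cdot n = - \int_\Gamma (n \times \omega) \cdot j + \lambda \int_\Omega f \cdot j.
\end{equation}
\end{proposition}
\begin{proof}
In rotational form, (\ref{NS.lambda}) reads
\begin{equation}
\curl \omega + \omega \times u + \nabla \Phi = \lambda f.
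\end{equation}
We multiply by $j$ and integrate. As $\dv j = 0$, the third term gives $\int_\Gamma \Phi \, j \cdot n$. As $\omega \times u$ is orthogonal to $u$, the second gives $\int_\Omega (\omega \times u) \cdot \nabla \theta$. For the first, $\curl j = \theta \omega + \nabla \theta \times u$, so
\begin{equation}
\int_\Omega j \cdot \curl \omega = \int_\Omega \theta |\omega|^2 + \int_\Omega \omega \cdot (\nabla \theta \times u) + \int_\Gamma (n \times \omega) \cdot j.
\end{equation}
The two triple products cancel, since $\omega \cdot (\nabla \theta \times u) = -(\omega \times u) \cdot \nabla \theta$.
\end{proof}

\begin{remark}
The choice $\theta = 1$, $j = u$ is the ordinary energy identity. We will use both choices.
\end{remark}

\part*{\centerline{Chapter II: a-Priori Estimates on the Wall}}
\addcontentsline{toc}{part}{Chapter II: a-Priori Estimates on the Wall}

\section{Overview of Results}

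For $u \in \mathcal{S}$, $x \in \Gamma$ and $r > 0$, define
\begin{equation}
e(x,r) := r \int_{\Omega \cap B_r(x)} |\nabla u|^2, \qquad E_r := \{ x \in \Gamma : e(x,r) > 1 \}.
\end{equation}
The quantity $e(x,r)$ is the square of a local Reynolds number. The sets $E_r$ increase with $r$. Since $u$ is smooth, they are empty when $r$ is small enough, depending on $u$.

\begin{theorem} \label{thm.wall}
There are $r_0 \in (0,1]$ and $C_0$, depending only on $\Omega, a, f$, such that for all $u \in \mathcal{S}$ and $0 < h \le r_0$:
\begin{align} \label{wall.sup}
&|\omega| \le C_0 h^{-2} \quad \text{on } \Gamma \setminus E_h, \\ \label{wall.good}
&\int_{\Gamma \setminus E_h} |\omega|^2 \lesssim 1 + \frac{1}{h} \int_{\Omega \cap \{d < h\}} |\nabla u|^2, \\ \label{wall.bad}
&\int_{E_h} |\omega|^{\frac32} \lesssim \int_{\Omega \cap \{d < h\} \cap \{|\nabla u| \ge \frac{1}{3} h^{-2}\}} |\nabla u|^2.
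\end{align}
\end{theorem}

There are two steps:
\begin{itemize}
\item[(Step 1)] A pointwise estimate below the viscous scale (Lemma \ref{lem.local}), which gives (\ref{wall.sup}) and (\ref{wall.good}).
\item[(Step 2)] A counting estimate over dyadic scales (Lemma \ref{lem.count}), which gives (\ref{wall.bad}).
\end{itemize}

\section{Regularity Below the Viscous Scale}

For $x \in \Gamma$, $0 < r \le r_0$ and $0 < s \le 1$, let $D_s = \{ y \in B_s(0) : x + ry \in \Omega \}$. We choose $r_0$ so small that these domains are uniformly close to half-balls, with the rescaled wall uniformly smooth.

We recall the local boundary estimate for the Stokes system \cite[Theorem IV.5.1]{Galdi}. Let $W, Q$ be smooth, with $-\Delta W + \nabla Q = G$ and $\dv W = 0$ in $D_t$, and $W = 0$ on the rescaled wall. Then for $0 < s < t \le 1$ and $1 < q < \infty$,
\begin{equation} \label{stokes.local}
\|W\|_{W^{2,q}(D_s)} \le C(s,t,q) \Big( \|G\|_{L^q(D_t)} + \|W\|_{W^{1,q}(D_t)} \Big),
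\end{equation}
uniformly in $x$ and $r$. The estimate is usually written with $\|Q\|_{L^q(D_t)}$ on the right. After subtracting the mean of $Q$, that term is bounded by $C\|\nabla Q\|_{W^{-1,q}(D_t)}$, and hence by the right-hand side above.

\begin{lemma} \label{lem.local}
If $x \in \Gamma$, $0 < r \le r_0$ and $e(x,r) \le 1$, then
\begin{equation} \label{local}
|\omega(x)| \lesssim 1 + r^{-2} e(x,r)^{\frac12}.
\end{equation}
\end{lemma}
\begin{proof}
Define
\begin{equation}
W(y) = r (u - \lambda A)(x + ry), \qquad V(y) = r \lambda A(x + ry), \qquad M = e(x,r)^{\frac12} + r^2 \le 2.
\end{equation}
Then $W$ vanishes on the rescaled wall and $\|\nabla W\|_{L^2(D_1)} \lesssim M$. By the Poincar\'e and Sobolev inequalities,
\begin{equation}
\|W\|_{H^1(D_1)} + \|W\|_{L^6(D_1)} \lesssim M.
\end{equation}
Moreover, $W$ solves the Stokes system with
\begin{equation}
G = r^3 \lambda (f + \Delta A)(x + ry) - (W + V) \cdot \nabla (W + V).
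\end{equation}
Since $|V| \lesssim r$ and $|\nabla V| \lesssim r^2$, we have
\begin{equation}
|G| \lesssim (1 + |W|)(|\nabla W| + r^2).
\end{equation}

We now apply (\ref{stokes.local}) three times, using $M \le 2$ at each stage.
\begin{itemize}
\item[(a)] $\|G\|_{L^{3/2}(D_1)} \lesssim M$. Thus $\|W\|_{W^{2,3/2}(D_{3/4})} \lesssim M$, and so $\|\nabla W\|_{L^3(D_{3/4})} \lesssim M$.
\item[(b)] Hence $\|G\|_{L^2(D_{3/4})} \lesssim M$. Thus $\|W\|_{H^2(D_{1/2})} \lesssim M$, which controls $W$ in $W^{1,6} \cap L^\infty (D_{1/2})$.
\item[(c)] Hence $\|G\|_{L^6(D_{1/2})} \lesssim M$. Thus $\|W\|_{W^{2,6}(D_{1/4})} \lesssim M$, and so $|\nabla W(0)| \lesssim M$.
\end{itemize}
As $\nabla W(0) = r^2 \nabla (u - \lambda A)(x)$, estimate (\ref{local}) follows.
\end{proof}

\section{Summation Over Scales}

Fix $h > 0$ and put $s_l = 2^{-l} h$ for $l \ge 0$. Let $\mathcal{Q}_l$ be the partition of $\mathbb{R}^3$ into the cubes $s_l(\zeta + [0,1)^3)$, $\zeta \in \mathbb{Z}^3$.

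\begin{lemma} \label{lem.count}
Let $\mu$ be a finite positive measure on $\mathbb{R}^3$, and let $\eta > 0$. Let $N_l$ be the number of cubes $Q \in \mathcal{Q}_l$ with $s_l \mu(Q) \ge \eta$. Then
\begin{equation}
\sum_{l \ge 0} \frac{N_l}{s_l} \le \frac{2}{\eta} \, \mu(\mathbb{R}^3).
\end{equation}
\end{lemma}
\begin{proof}
Let $Q_l(z)$ be the cube of $\mathcal{Q}_l$ containing $z$, and set $t_l(z) = s_l \mu(Q_l(z))$. For each counted cube, write $1/s_l = \mu(Q)/(s_l \mu(Q))$. Then
\begin{equation}
\sum_{l \ge 0} \frac{N_l}{s_l} = \int_{\mathbb{R}^3} \ \sum_{\{l \,:\, t_l(z) \ge \eta\}} \frac{1}{t_l(z)} \, d\mu(z).
\end{equation}
The cubes are nested, so $t_l(z) \ge 2 t_{l+1}(z)$. The inner sum is therefore at most $\eta^{-1}(1 + \frac12 + \frac14 + \cdots) = 2/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.wall}]
Estimate (\ref{wall.sup}) is immediate from Lemma \ref{lem.local}. For $x \in \Gamma \setminus E_h$, the same lemma gives
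\begin{equation}
|\omega(x)|^2 \lesssim 1 + h^{-3} \int_{\Omega \cap B_h(x)} |\nabla u|^2.
\end{equation}
Any ball of radius $h$ meets $\Gamma$ in a set of area $\lesssim h^2$. Integrating in $x$ and applying Fubini's theorem yields (\ref{wall.good}).

For (\ref{wall.bad}), let $\mu$ be the measure with density $|\nabla u|^2$ on the set $\Omega \cap \{d < h\} \cap \{|\nabla u| \ge \frac13 h^{-2}\}$. Suppose $x \in E_{s_l}$. The set $\Omega \cap B_{s_l}(x)$ lies in $\{d < h\}$. The points where $|\nabla u| < \frac13 h^{-2}$ contribute to $e(x,s_l)$ at most
\begin{equation}
\frac{4\pi}{3} s_l^4 \cdot \frac{1}{9h^4} \le \frac{4\pi}{27} < \frac12.
\end{equation}
Hence $s_l \mu(B_{s_l}(x)) \ge \frac12$. This ball meets at most $27$ cubes of $\mathcal{Q}_l$, so one of them satisfies $s_l \mu(Q) \ge \frac{1}{54}$. The point $x$ lies within $2 s_l$ of the center of that cube. With $\eta = \frac{1}{54}$ in Lemma \ref{lem.count}, we conclude that
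\begin{equation}
|E_{s_l}| \lesssim s_l^2 N_l.
\end{equation}

The set $E_h$ is the union of the sets $E_{s_l} \setminus E_{s_{l+1}}$, $l \ge 0$. On each of them, (\ref{wall.sup}) gives $|\omega| \le 4C_0 s_l^{-2}$. Therefore
\begin{equation}
\int_{E_h} |\omega|^{\frac32} \lesssim \sum_{l \ge 0} s_l^{-3} |E_{s_l}| \lesssim \sum_{l \ge 0} \frac{N_l}{s_l} \lesssim \mu(\mathbb{R}^3),
\end{equation}
which is (\ref{wall.bad}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.upper}]
Take $h = r_0$. Use (\ref{wall.sup}) on $\Gamma \setminus E_h$ and (\ref{wall.bad}) on $E_h$.
\end{proof}

\part*{\centerline{Chapter III: Concentration and Existence}}
\addcontentsline{toc}{part}{Chapter III: Concentration and Existence}

\section{Overview of Results}

For $u \in \mathcal{S}$, let $P_i$ be the mean of $p$ over $\Gamma_i$, and define
\begin{equation}
\Pi := \max_i P_i - \min_i P_i, \qquad \mathcal{R} := \sum_{i=1}^m \|\Phi - P_i\|_{L^1(\Gamma_i)}.
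\end{equation}
From now on, $k$ is an index at which $P_k$ is largest, and $\theta$ is the corresponding solution of (\ref{adjoint}). The central estimate of this chapter is:

\begin{theorem} \label{thm.reduce}
There are $J_1 \ge 1$ and $C_1$, depending only on $\Omega, a, f$, such that every $u \in \mathcal{S}$ with $J \ge J_1$ satisfies
\begin{equation} \label{reduce}
J^2 \le C_1 \int_\Gamma |\omega| |\nabla \theta|.
\end{equation}
\end{theorem}

The chapter is organized in four steps:
\begin{itemize}
\item[(Step 1)] The oscillation $\mathcal{R}$ is negligible compared with $J^2$.
\item[(Step 2)] The energy identity bounds $J^2$ by $\Pi$, and the multiplier $j$ bounds $\Pi$ by the wall term. This proves Theorem \ref{thm.reduce}.
\item[(Step 3)] Splitting the wall term gives Theorem \ref{thm.main}.
\item[(Step 4)] Degree theory gives Corollary \ref{cor.main}.
\end{itemize}

\section{Step 1: Pressure on the Boundary}

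The following is a restatement of the lemma of \cite{KP} and \cite{Amick}. We include its proof.

\begin{lemma} \label{lem.pressure}
For each $\eps > 0$ there is $C(\eps)$ such that $\mathcal{R} \le \eps J^2 + C(\eps)$ for all $u \in \mathcal{S}$.
\end{lemma}
\begin{proof}
On $\Gamma$ we have $\Phi - p = \frac12 \lambda^2 |a|^2$, which is bounded. It is thus enough to treat $\sum_i \|p - P_i\|_{L^1(\Gamma_i)}$. The global $L^q$ estimate for the Stokes system \cite[Theorem IV.6.1]{Galdi}, with $q = \frac32$, gives
\begin{equation} \label{pressure.bound}
\|p\|_{W^{1,3/2}} \lesssim 1 + \|u \cdot \nabla u\|_{L^{3/2}} \lesssim 1 + \|u\|_{L^6} J \lesssim 1 + J^2.
\end{equation}

Suppose the claim fails for some $\eps$. Then there is a sequence in $\mathcal{S}$ along which
\begin{equation}
\sum_i \|p - P_i\|_{L^1(\Gamma_i)} - \eps J^2 \to \infty.
\end{equation}
By (\ref{pressure.bound}), $J \to \infty$. Along a subsequence, $u/J$ converges to some $v$ weakly in $H^1$ and strongly in $L^4$, and $p/J^2$ converges to some $\pi$ weakly in $W^{1,3/2}$. Dividing (\ref{NS.lambda}) by $J^2$ and passing to the limit,
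\begin{equation}
v \in H^1_0(\Omega), \qquad \dv v = 0, \qquad v \cdot \nabla v + \nabla \pi = 0.
\end{equation}
The trace map $W^{1,3/2}(\Omega) \to L^1(\Gamma)$ is compact. Hence the trace of $\pi$ is non-constant on some $\Gamma_i$.

On the other hand, Hardy's inequality gives
\begin{equation}
\int_\Omega \frac{|\nabla \pi|}{d} \le \Big\| \frac{v}{d} \Big\|_{L^2} \|\nabla v\|_{L^2} < \infty.
\end{equation}
For small $h$, put $\pi^h(x) = \pi(x - h n(x))$, $x \in \Gamma$. Then $\pi^h \in W^{1,1}(\Gamma)$ for almost every $h$, and for small $h_0$,
\begin{equation}
\int_0^{h_0} \|\nabla_\Gamma \pi^h\|_{L^1(\Gamma)} \, \frac{dh}{h} < \infty.
\end{equation}
So $\nabla_\Gamma \pi^h \to 0$ in $L^1(\Gamma)$ along some sequence $h \to 0$. Since $\pi^h$ converges in $L^1(\Gamma)$ to the trace of $\pi$, that trace is constant on each $\Gamma_i$. This is a contradiction.
\end{proof}

\section{Step 2: Control of the Pressure Drop}

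Throughout this step $J \ge 1$. Theorem \ref{thm.upper} and H\"older's inequality give
\begin{equation} \label{L1}
\|\omega\|_{L^1(\Gamma)} \lesssim J^{\frac43}.
\end{equation}

\begin{lemma}[Energy Estimate] \label{lem.energy}
$J^2 \lesssim \Pi + \mathcal{R} + J^{\frac43}$.
\end{lemma}
\begin{proof}
Apply (\ref{identity}) with the constant solution $1$, for which $j = u$:
\begin{equation}
\int_\Omega |\omega|^2 = -\lambda \int_\Gamma \Phi \, a \cdot n - \lambda \int_\Gamma (n \times \omega) \cdot a + \lambda \int_\Omega f \cdot u.
\end{equation}
By (\ref{flux}),
\begin{equation}
\Big| \int_\Gamma \Phi \, a \cdot n \Big| = \Big| \sum_i \int_{\Gamma_i} (\Phi - P_i) \, a \cdot n + \sum_i (P_i - P_k) \mathcal{F}_i \Big| \lesssim \mathcal{R} + \Pi.
\end{equation}
The other two terms are $\lesssim J^{\frac43}$, by (\ref{L1}) and (\ref{basic}). Finally, $J^2 \lesssim 1 + \|\omega\|_{L^2}^2$ by (\ref{basic}).
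\end{proof}

\begin{lemma}[Pressure Drop Estimate] \label{lem.drop}
$\Pi \lesssim \mathcal{R} + J^{\frac43} + \int_\Gamma |\omega| |\nabla \theta|$.
\end{lemma}
\begin{proof}
Let $j$ be the field of Theorem \ref{thm.mult}. Since $\int_\Gamma j \cdot n = 0$,
\begin{equation}
\int_\Gamma \Phi \, j \cdot n = \sum_i \int_{\Gamma_i} (\Phi - P_i) \, j \cdot n + \sum_{i \neq k} (P_k - P_i) \Big( - \int_{\Gamma_i} j \cdot n \Big).
\end{equation}
Every difference $P_k - P_i$ is non-negative, and their sum is at least $\Pi$. Thus (\ref{j.bounds}) and (\ref{j.flux}) give
\begin{equation}
\int_\Gamma \Phi \, j \cdot n \ge c \, \Pi - 2\beta \mathcal{R}.
\end{equation}
We insert this into (\ref{identity}) and discard the non-negative term $\int_\Omega \theta |\omega|^2$. On $\Gamma$ we have $|j| \le \beta + |\nabla \theta|$. Therefore
\begin{equation}
c \, \Pi \le 2\beta \mathcal{R} + \beta \|\omega\|_{L^1(\Gamma)} + \int_\Gamma |\omega| |\nabla \theta| + \|f\|_{L^2} \|j\|_{L^2}.
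\end{equation}
The claim follows from (\ref{L1}) and (\ref{j.bounds}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.reduce}]
Lemmas \ref{lem.energy}, \ref{lem.drop} and \ref{lem.pressure} combine to give
\begin{equation}
J^2 \le C \Big( \eps J^2 + C(\eps) + J^{\frac43} + \int_\Gamma |\omega| |\nabla \theta| \Big),
\end{equation}
where the leading constant does not depend on $\eps$. Fix $\eps = 1/(4C)$. Then choose $J_1$ so that $C(C(\eps) + J^{\frac43}) \le \frac14 J^2$ for all $J \ge J_1$.
\end{proof}

\section{Step 3: Concentration}

Let $J \ge J_1$, and let $E \subset \Gamma$ be any measurable set. By (\ref{reduce}), H\"older's inequality and (\ref{theta.trace}),
\begin{equation} \label{split}
J^2 \lesssim J^{\frac12} \Big( \int_{\Gamma \setminus E} |\omega|^2 \Big)^{\frac12} + J^{\frac23} \Big( \int_E |\omega|^{\frac32} \Big)^{\frac23}.
\end{equation}

\begin{proof}[Proof of (\ref{main.wall})]
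Take $E = \Gamma \cap \{|\omega| \ge \sigma J^2\}$, with $\sigma > 0$ to be chosen. By Theorem \ref{thm.upper},
\begin{equation}
\int_{\Gamma \setminus E} |\omega|^2 \le \sigma^{\frac12} J \int_\Gamma |\omega|^{\frac32} \lesssim \sigma^{\frac12} J^3.
\end{equation}
The first term on the right of (\ref{split}) is then $\lesssim \sigma^{\frac14} J^2$. We fix $\sigma$, depending only on $\Omega, a, f$, so small that this term can be absorbed. What remains is
\begin{equation} \label{sigma}
J^2 \lesssim \int_{\Gamma \cap \{|\omega| \ge \sigma J^2\}} |\omega|^{\frac32}. \qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of (\ref{main.layer})]
Suppose also that $J \ge 1/r_0$. Given $0 < \kappa \le 1$, set
\begin{equation}
h = \frac{\kappa}{J} \le r_0, \qquad Y = \frac{1}{\kappa J^2} \int_{\Omega \cap \{d < h\}} |\nabla u|^2.
\end{equation}
Estimates (\ref{wall.good}) and (\ref{wall.bad}) become
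\begin{equation}
\int_{\Gamma \setminus E_h} |\omega|^2 \lesssim 1 + Y J^3, \qquad \int_{E_h} |\omega|^{\frac32} \lesssim Y J^2.
\end{equation}
Taking $E = E_h$ in (\ref{split}) and dividing by $J^2$:
\begin{equation}
1 \lesssim J^{-\frac32} + Y^{\frac12} + Y^{\frac23}.
\end{equation}
The implicit constant does not depend on $\kappa$. Hence $Y \ge c$ for all $\kappa \in (0,1]$, once $J$ is large enough.
\end{proof}

\begin{proof}[Proof of (\ref{main.bulk})]
Define $h$ by $C_0 h^{-2} = \frac12 \sigma J^2$. For large $J$ we have $h \le r_0$. By (\ref{wall.sup}), the set $\Gamma \cap \{|\omega| \ge \sigma J^2\}$ is contained in $E_h$. Then (\ref{sigma}) and (\ref{wall.bad}) give
\begin{equation}
J^2 \lesssim \int_{E_h} |\omega|^{\frac32} \lesssim \int_{\Omega \cap \{|\nabla u| \ge \sigma J^2/(6C_0)\}} |\nabla u|^2. \qedhere
\end{equation}
\end{proof}

Each of the three statements remains true when $c$ is decreased. Taking the smallest constant and the largest threshold for $J$ completes the proof of Theorem \ref{thm.main}.

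\section{Step 4: Existence}

\begin{proof}[Proof of Corollary \ref{cor.main}]
Let $J \ge J_0$. For finite $q$, estimates (\ref{main.wall}) and (\ref{main.bulk}) imply
\begin{align}
\int_\Gamma |\omega|^q &\ge (cJ^2)^{q - \frac32} \, cJ^2 = c^{q - \frac12} J^{2q - 1}, \qquad q \ge \tfrac32, \\
\int_\Omega |\nabla u|^q &\ge (cJ^2)^{q - 2} \, cJ^2 = c^{q-1} J^{2q - 2}, \qquad q > 2.
\end{align}
They also show that both suprema are at least $cJ^2$. This excludes (i) and (ii). Estimate (\ref{main.layer}), applied with $\min(\kappa,1)$, excludes (iii). If (iv) holds, the functions $|\nabla u|^2/J^2$ are uniformly integrable. This implies (iii), so (iv) is excluded as well.

An \textit{a-priori} estimate of one of the forms (i) - (iii) therefore forces $J$ to be bounded on $\mathcal{S}$. We finish with Leray's degree argument. Let $H$ be the space of solenoidal fields in $H^1_0(\Omega)$. For $w \in H$, let $T(\lambda, w) \in H$ be the solution of the Stokes system with force
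\begin{equation}
\lambda (f + \Delta A) - \dv \big( (w + \lambda A) \otimes (w + \lambda A) \big).
\end{equation}
Since $H^1(\Omega)$ embeds compactly in $L^4(\Omega)$, the map $T : [0,1] \times H \to H$ is continuous and compact. Its fixed points are exactly those $w$ for which $w + \lambda A$ solves (\ref{NS.lambda}), so they all lie inside one ball of $H$.

For $0 \le s \le 1$, testing $w = sT(0,w)$ against $w$ gives $w = 0$. Hence $I - T(0,\cdot)$ has degree one on that ball, and by homotopy so does $I - T(1,\cdot)$. The resulting fixed point gives a solution of (\ref{NS.1}) - (\ref{NS.3}), which is smooth because it belongs to $\mathcal{S}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amick} C. J. Amick, Existence of solutions to the nonhomogeneous steady Navier-Stokes equations, \textit{Indiana Univ. Math. J.} 33 (1984), 817--830.

\bibitem{Finn} R. Finn, On the steady-state solutions of the Navier-Stokes equations, III, \textit{Acta Math.} 105 (1961), 197--244.

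\bibitem{FR} J. Frehse and M. R\r{u}\v{z}i\v{c}ka, On the regularity of the stationary Navier-Stokes equations, \textit{Ann. Scuola Norm. Sup. Pisa} 21 (1994), 63--95.

\bibitem{Fujita} H. Fujita, On the existence and regularity of the steady-state solutions of the Navier-Stokes equation, \textit{J. Fac. Sci. Univ. Tokyo Sect. I} 9 (1961), 59--102.

\bibitem{FM} H. Fujita and H. Morimoto, A remark on the existence of the Navier-Stokes flow with non-vanishing outflow condition, \textit{GAKUTO Internat. Ser. Math. Sci. Appl.} 10 (1997), 53--61.

\bibitem{Galdi} G. P. Galdi, \textit{An Introduction to the Mathematical Theory of the Navier-Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \textit{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{Hopf} E. Hopf, Ein allgemeiner Endlichkeitssatz der Hydrodynamik, \textit{Math. Ann.} 117 (1941), 764--775.

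\bibitem{KP} L. V. Kapitanskii and K. Pileckas, On spaces of solenoidal vector fields and boundary value problems for the Navier-Stokes equations in domains with noncompact boundaries, \textit{Trudy Mat. Inst. Steklov.} 159 (1983), 5--36.

\bibitem{Kato} T. Kato, Remarks on zero viscosity limit for nonstationary Navier-Stokes flows with boundary, in \textit{Seminar on Nonlinear Partial Differential Equations}, MSRI Publ. 2, Springer, 1984, 85--98.

\bibitem{KS} A. V. Kazhikhov and Sh. Smagulov, The correctness of boundary-value problems in a diffusion model of an inhomogeneous liquid, \textit{Soviet Phys. Dokl.} 22 (1977).

\bibitem{KPR} M. V. Korobkov, K. Pileckas and R. Russo, Solution of Leray's problem for stationary Navier-Stokes equations in plane and axially symmetric spatial domains, \textit{Ann. of Math.} 181 (2015), 769--807.

\bibitem{KY} H. Kozono and T. Yanagisawa, Leray's problem on the stationary Navier-Stokes equations with inhomogeneous boundary data, \textit{Math. Z.} 262 (2009), 27--39.

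\bibitem{Leray} J. Leray, \'Etude de diverses \'equations int\'egrales non lin\'eaires et de quelques probl\`emes que pose l'hydrodynamique, \textit{J. Math. Pures Appl.} 12 (1933), 1--82.

\bibitem{Takeshita} A. Takeshita, A remark on Leray's inequality, \textit{Pacific J. Math.} 157 (1993), 151--158.

\bibitem{VY} A. Vasseur and J. Yang, Boundary vorticity estimates for Navier-Stokes and application to the inviscid limit, \textit{SIAM J. Math. Anal.} 55 (2023).

\bibitem{Yudovich} V. I. Yudovich, Eleven great problems of mathematical hydrodynamics, \textit{Mosc. Math. J.} 3 (2003), 711--737.

\bibitem{Zhang} Z. Zhang, Leray's problem for the stationary Navier-Stokes equations with low-regularity data in planar and three-dimensional axisymmetric Lipschitz domains, arXiv:2611.29707 (2026).

\end{thebibliography}

\end{document}
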